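# Reflected BSDEs with path-dependent data: a well-posedness criterion and blow-up in star-shaped domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bounded $C^2$ domains of $\mathbb R^d$ in which normally reflected backward stochastic differential equations are well posed for all uniformly continuous path-dependent data. The condition is that convex functions with nonnegative outward normal derivative separate ordered pairs of points. Neither smallness nor ellipticity is needed. The star-shape property, which gives regular solutions in the Markovian case, is not enough. In every smooth simply connected domain containing a geodesic loop, we construct continuous data whose solution loses continuity in finite time. Such domains include strictly star-shaped domains of $\mathbb R^3$.

## 1. Introduction

A reflected backward stochastic differential equation (BSDE) keeps its solution in a domain $\mathcal D\subset\mathbb R^d$ by pushing along the normal to the boundary. For convex domains, the theory goes back to [11]. Non-convex domains arise in control-stopping games [10] and were first treated in generality by Chassagneux, Nadtochiy and Richou [4]. Under a weak star-shape property, they prove existence, and uniqueness in a class defined by exponential moments, in two cases. In the first, the data are Hölder functions of finitely many values of a uniformly elliptic diffusion. In the second, the data are general but satisfy a smallness condition. Smallness was removed in [2] for simply connected planar domains. For $d\ge3$, uniqueness for all measurable data is out of reach even in star-shaped domains, because two geodesics with the same endpoints give two solutions. To our knowledge, it was not known in which domains the equation is well posed for large data depending continuously on the whole path, nor whether the star-shape property suffices.

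This paper answers both questions. Theorem 3.1 shows that well-posedness for all uniformly continuous data is equivalent to a separation property of $\mathcal D$ (Assumption 1.2). Well-posedness means existence of a continuous solution, uniqueness among all solutions, and stability under perturbations of the data and of the reflection. The forward diffusion may be degenerate. Theorem 4.1 shows that the Markovian regularity theory of [4] has no path-dependent analogue. In a strictly star-shaped domain, the solution may become discontinuous, and uniformly convergent data may give solutions whose initial values accumulate along an entire closed curve.

With zero generator, solutions are martingales on the manifold with boundary $\bar{\mathcal D}$ in the sense of [2]. On manifolds, martingales with prescribed terminal value were constructed in [16, 20, 7] under *convex geometry*, which asks for a convex function of two points vanishing exactly on the diagonal; see also [17]. The separation property involves only functions of one point, and it holds in some domains where geodesics are not unique.

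The problem is also related to systems of quadratic BSDEs. In the Markovian case, a single Lyapunov function gives Hölder regularity [25], and this is the main input of [4]. Non-Markovian results for regular data use smallness or structural conditions [23, 13, 15, 14]; Lyapunov functions are examined in that setting in [21]. For a particular system with measurable data, see [24].

Several of our tools are classical. The stability estimate follows [19, 4], and the local theory is a variant of the small-data method of [23]. Working near a maximum of a convex function of the solution comes from the regularity theory of harmonic maps [12]; here the separation property takes the place of the Harnack inequality. The duality between convex functions and martingales is in the spirit of [9, 22]. The blow-up construction uses Birkhoff's curve shortening [3] and the fact that the logarithm of a maximal function has bounded mean oscillation [5].

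Section 2 contains the estimates and the local theory. Section 3 proves the criterion, and Section 4 constructs the blow-up. Section 5 relates the criterion to martingales on manifolds and gives examples.

### 1.1. The setup and main assumptions

Let $\mathcal D\subset\mathbb R^d$ be a bounded domain with $C^2$ boundary. Its outward unit normal $\mathfrak n$ is extended by zero in $\mathcal D$. The filtration is the augmented filtration of a Brownian motion $W$ in $\mathbb R^{d'}$, and $\mathbb E_t$ is the conditional expectation. A *solution* is a triple $(Y,Z,K)$, with $Y$ and $K$ continuous and adapted, $\mathbb E[\int_0^T|Z_s|^2ds+\mathrm{Var}_T(K)]<\infty$, and
$$
\begin{cases}Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TdK_s-\int_t^TZ_s\,dW_s,\\ Y_t\in\bar{\mathcal D},\qquad K_t=\int_0^t\mathfrak n(Y_s)\,d\mathrm{Var}_s(K).\end{cases}\tag{1.1}
$$

Let $\mathcal X=C([0,T];\mathbb R^m)$ with the supremum norm. The process $X^{t,x}$ equals $x\in\mathcal X$ up to time $t$ and then solves $dX_s=\mu(s,X_s)ds+\sigma(s,X_s)dW_s$. The coefficients are bounded, measurable and uniformly Lipschitz in space. Standard estimates give, for $q\ge2$ and $s\geq t$,
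$$
\|X^{t,x}-X^{t',x'}\|_{L^q}\le C_q\big(|t-t'|^{1/2}+\|x_{\cdot\wedge t}-x'_{\cdot\wedge t'}\|\big),\qquad \|X^{t,x}_{\cdot\wedge s}-x_{\cdot\wedge t}\|_{L^q}\le C_q(s-t)^{1/2}.\tag{1.2}
$$

**Assumption 1.1 (continuous data).** We have $\xi=g(X)$ and $f(t,y,z)=F(t,X_{\cdot\wedge t},y,z)$, where $X=X^{0,x_0}$. The map $g:\mathcal X\to\bar{\mathcal D}$ is uniformly continuous. The map $F$ is Borel and $\Lambda$-Lipschitz in $(y,z)$, with $|F(\cdot,\cdot,\cdot,0)|\le\Lambda$ and
$$|F(t,x,y,z)-F(t,x',y,z)|\le\varpi(\|x-x'\|)(1+|z|)$$
for a bounded modulus of continuity $\varpi$. The data are *Lipschitz* if $g$ is Lipschitz and $\varpi(r)\le Cr$.

**Definition 1.1.** A *continuous solution* on $[t_0,t_1]$ is a map $u:[t_0,t_1]\times\mathcal X\to\bar{\mathcal D}$ with two properties. It is uniformly continuous for $|t-t'|+\|x_{\cdot\wedge t}-x'_{\cdot\wedge t'}\|$. For each $(t,x)$, the process $u(\cdot,X^{t,x})$ is the $Y$-component of a solution on $[t,t_1]$, with the data evaluated at $X^{t,x}$.

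A function $h\in C^2(\mathbb R^d)$ is a *Lyapunov function* if $\nabla^2h\ge0$ on $\bar{\mathcal D}$ and $\nabla h\cdot\mathfrak n\ge0$ on $\partial\mathcal D$. It is *strict* if both inequalities are strict. Lyapunov functions are special $\Gamma$-convex functions in the terminology of [2].

**Assumption 1.2 (separation property).** For all distinct $y,y'\in\bar{\mathcal D}$ there is a Lyapunov function $h$ with $h(y')>h(y)$.

**Remark 1.1.** The weak star-shape property of [4] provides a convex $\phi_{\mathcal C}\in C^2$ with $\nabla\phi_{\mathcal C}\cdot\mathfrak n>0$. Adding a small multiple of $|y|^2$ gives a strict Lyapunov function. Assumption 1.2 asks, roughly, for one such function centered at every point. It is in force only where cited.

Fix a small $r_*>0$ and a function $b\in C^2(\mathbb R^d)$, constant outside a compact set. We take $b$ equal to the signed distance to $\partial\mathcal D$ within distance $r_*$ of $\partial\mathcal D$. Elsewhere, $b<-r_*$ inside $\mathcal D$ and $b>r_*$ outside.

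**Definition 1.2.** Let $0\le\varepsilon\le r_*$. An *$\varepsilon$-process* is a triple with the same integrability as a solution, such that
$$dY=-(f(s,Y,Z)+e)\,ds+dK+Z\,dW$$
for a square-integrable progressive process $e$, and
$$b(Y)\le\varepsilon;\qquad b(Y)\ge-\varepsilon\ \text{ and }\ \Big|\frac{dK}{d\mathrm{Var}(K)}-\nabla b(Y)\Big|\le\varepsilon\quad d\mathrm{Var}(K)\text{-a.e.}$$
It is an *$\varepsilon$-solution* if, in addition, $\mathbb E[|Y_T-\xi|+\int_0^T|e|^2ds]\le\varepsilon$.

Solutions with nearby data, in a $C^1$-close domain or with slightly oblique reflection are $\varepsilon$-solutions.

Unless stated otherwise, constants depend only on $\mathcal D,T,\mu,\sigma$ and an upper bound for $\Lambda$. We use the energy inequalities [8]: if $A$ is continuous, adapted and nondecreasing with $\mathbb E_s[A_T-A_s]\le\kappa$ for all $s$, then $\mathbb E_s[(A_T-A_s)^j]\le j!\,\kappa^j$.

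## 2. Geometric properties and a priori estimates

### 2.1. Lyapunov functions

Put $h_y(y')=|y'-y|^2+\nabla b(y)\cdot(y'-y)$. There is $r_0>0$ such that $\nabla h_y\cdot\mathfrak n\ge1/2$ on $\partial\mathcal D\cap\bar B(y,r_0)$ for all $y\in\bar{\mathcal D}$.

**Lemma 2.1.** Let $h$ be a strict Lyapunov function. For $\varepsilon$ small enough, every $\varepsilon$-process satisfies, for stopping times $\tau\le\tau'$,
$$
\mathbb E_\tau\Big[\int_\tau^{\tau'}|Z|^2ds+\mathrm{Var}_{[\tau,\tau']}(K)\Big]\le C_h\,\mathbb E_\tau\Big[h(Y_{\tau'})-h(Y_\tau)+C_h\int_\tau^{\tau'}(1+|e|^2)ds\Big].\tag{2.1}
$$
In any domain, if a solution satisfies $|Y-Y_\tau|\le r_0$ on $[\tau,\tau']$, the left side is at most $C\,\mathbb E_\tau[|Y_{\tau'}-Y_\tau|+\tau'-\tau]$.

**Proof.** For small $\varepsilon$ and some $c>0$, we have $\nabla^2h(Y)\ge4cI$ and $\nabla h(Y)\cdot dK\ge c\,d\mathrm{Var}(K)$. Also $|\nabla h\cdot(f+e)|\le c|Z|^2+C_h(1+|e|^2)$. Itô's formula gives (2.1). For the last statement, use $h_{Y_\tau}$ in place of $h$. $\square$

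**Lemma 2.2.** Under Assumption 1.2, a strict Lyapunov function exists. Moreover, for every $\eta>0$ there are $\varepsilon_\eta,C_\eta>0$ with the following property. For every $\varepsilon_\eta$-process, all $s\le t$ and every $\mathcal F_s$-measurable $y\in\bar{\mathcal D}$,
$$
|Y_s-y|\le\eta+C_\eta\,\mathbb E_s\Big[|Y_t-y|+\int_s^t(1+|e|^2)dr\Big].\tag{2.2}
$$

**Proof.** By compactness and scaling, for each $\eta$ there are finitely many Lyapunov functions $h_j$ such that
$$\max_j\,(h_j(y')-h_j(y))\ge3\qquad\text{for }y,y'\in\bar{\mathcal D},\ |y'-y|\ge\eta/2.$$

1. Take $\eta=r_0$ and fix $y$. For large $\lambda$, the Lyapunov function $H=\lambda^{-1}\log\sum_je^{\lambda(h_j-h_j(y))}$ satisfies $H(y)\le1$, and $H\ge3$ on $\bar{\mathcal D}\setminus B(y,r_0/2)$. Choose $\delta>0$ with $|\delta h_y|\le1/4$ on $\bar{\mathcal D}$. Let $M$ be a smooth convex function on $\mathbb R^2$, nondecreasing in each variable, which equals the maximum when its arguments differ by at least $1/2$. Then $M(H,2+\delta h_y)$ equals $H$ on $\bar{\mathcal D}\setminus B(y,r_0/2)$ and equals $2+\delta h_y$ near $y$. It is therefore a Lyapunov function, strict near $y$. A finite sum of such functions is strict everywhere.

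2. For general $\eta$, add a small multiple of a strict Lyapunov function to each $h_j$. For small $\varepsilon$, we still have $\max_j(h_j(y')-h_j(y))\ge1$ whenever $y\in\bar{\mathcal D}$, $b(y')\le\varepsilon$ and $|y'-y|\ge\eta$. By (2.1), each $h_j(Y_s)-h_j(y)$ is at most a constant times the conditional expectation in (2.2). Since $|Y_s-y|$ is bounded, (2.2) follows. $\square$

### 2.2. Stability

Taylor's formula gives $c_*>0$ such that
$$\nabla b(y)\cdot(y-y')\ge b(y)-b(y')-c_*|y-y'|^2,\qquad y,y'\in\mathbb R^d.\tag{2.3}$$
Set $\kappa_*=1/(8c_*)$.

**Proposition 2.1.** Consider two $\varepsilon$-processes with the same generator, and write $\Delta$ for their differences. Let $\tau\ge t$ be a stopping time such that $V=\mathrm{Var}_{[t,\cdot]}(K)+\mathrm{Var}_{[t,\cdot]}(K')$ satisfies $\mathbb E_s[V_\tau-V_{s\wedge\tau}]\le\kappa_*$ for all $s\ge t$. Then
$$
|\Delta Y_t|^2+\mathbb E_t\int_t^\tau|\Delta Z|^2ds\le C\,\mathbb E_t\Big[|\Delta Y_\tau|^4+\Big(\int_t^\tau|\Delta e|^2ds\Big)^2\Big]^{1/2}+C\varepsilon.\tag{2.4}
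$$
The term $C\varepsilon$ can be dropped if $dK=n(b^+\nabla b)(Y)ds$ and $dK'=n(b^+\nabla b)(Y')ds$ with the same $n$.

**Proof.** By (2.3), $\Delta Y\cdot d\Delta K\ge-(c_*|\Delta Y|^2+C\varepsilon)\,dV$. In the last case this holds without $C\varepsilon$, because $(b^+(Y)-b^+(Y'))(b(Y)-b(Y'))\ge0$. Let $\Gamma_s=\exp(C(s-t)+2c_*V_s)$ with $C$ large. Up to a local martingale, Itô's formula gives
$$d(\Gamma|\Delta Y|^2)\ge\Gamma\big(\tfrac12|\Delta Z|^2ds-|\Delta e|^2ds-C\varepsilon\,dV\big).$$
The energy inequalities give $\mathbb E_t\Gamma_\tau^2\le C$, and $\int_t^\tau\Gamma\,dV\le\Gamma_\tau/(2c_*)$. Localize, take expectations and apply the Cauchy–Schwarz inequality. $\square$

### 2.3. Local existence

For a bounded function $g$ of $x_{\cdot\wedge t_1}$, put
$$[g]=[g]_{t_0,t_1}=\sup_{t\in[t_0,t_1],\,x\in\mathcal X}\mathbb E\big|g(X^{t,x})-\mathbb Eg(X^{t,x})\big|^2.$$
If $g$ is uniformly continuous, (1.2) shows that $[g]\to0$ as $t_1-t_0\to0$, at a rate depending only on its modulus. If $g$ is Lipschitz, then $[g]=O(t_1-t_0)$.

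**Proposition 2.2.** There is $a_*>0$ such that, if $g$ is uniformly continuous, $\bar{\mathcal D}$-valued and
$$[g]_{t_0,t_1}+\Lambda(t_1-t_0)\le a_*,$$
then there is a continuous solution $u$ on $[t_0,t_1]$ with terminal value $g$. It satisfies $\mathbb E_s\mathrm{Var}_{[s,t_1]}(K)\le\kappa_*/2$, and it also solves the equation on $[t_0,t_1]$ along $X^{t,x}$ for $t<t_0$. For Lipschitz data, $u(t,\cdot)$ is Lipschitz uniformly in $t$ and $Z$ is bounded.

**Proof.** Replace $dK$ in the first line of (1.1) by $dK^n=n(b^+\nabla b)(Y^n)ds$. The resulting BSDE has a Lipschitz generator. Its solution along $X^{t,x}$ is $Y^n=u^n(\cdot,X^{t,x})$ for a deterministic function $u^n$.

1. *A priori bounds.* For $t_0\le t\le t'\le t_1$, let
$$\alpha=[u^n(t',\cdot)]_{t,t'}+\Lambda(t'-t),\qquad\beta=\sup b^+(u^n(t',\cdot)).$$
For $s\in[t,t']$, let $z(s)$ and $\kappa(s)$ be the essential suprema over $r\in[s,t']$ of $\mathbb E_r\int_r^{t'}|Z^n|^2$ and $\mathbb E_r\mathrm{Var}_{[r,t']}(K^n)$. The integral $\int_r^{t'}Z^ndW$ is the conditionally centered version of $Y^n_{t'}+\int_r^{t'}(f\,ds-dK^n)$. For small $\alpha$, the energy inequality therefore gives
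$$z(s)\le C(\alpha+\kappa(s)^2).$$
The Itô–Tanaka formula for $b^+(Y^n)$ gives, for $r\ge s$,
$$b^+(Y^n_r)+\mathbb E_r\int_r^{t'}n\,(b^+|\nabla b|^2)(Y^n)\le\beta+C(\alpha+z(s)).$$
While the right side is below $r_*$, we have $|\nabla b(Y^n)|=1$ wherever $b(Y^n)>0$. Hence $\kappa(s)\le\beta+C(\alpha+\kappa(s)^2)$. The function $\kappa$ is continuous, because $K^n$ has a bounded density, and $\kappa(t')=0$. So, if $\alpha+\beta$ is small enough,
$$z(t)\le C(\alpha+\beta^2),\qquad\kappa(t)+\sup_{[t,t']}b^+(Y^n)\le C(\alpha+\beta).\tag{2.5}$$
For $t'=t_1$ we have $\beta=0$. Taking $a_*$ small gives $\kappa\le\kappa_*/2$ and $\beta_n:=\sup b^+(u^n)\le Ca_*$.

2. *Equicontinuity.* Compare the solutions along $X^{t,x}$ and $X^{t,x'}$, treating the difference of the generators as the error $e$. The last statement of Proposition 2.1, (1.2) and the energy inequalities give a modulus of continuity for $u^n(t,\cdot)$ that is independent of $n$ and $t$. It is linear for Lipschitz data. Consequently $[u^n(t',\cdot)]_{t,t'}\le\varpi_1(t'-t)$ for a fixed modulus $\varpi_1$.

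Apply the Itô–Tanaka formula to $e^{-n(s-t)}b^+(Y^n_s)$, and use (2.5) on $[t,(t+\delta)\wedge t_1]$. For small $\delta$ this gives
$$b^+(u^n(t,x))\le C\,\mathbb E\int_t^{t_1}e^{-n(s-t)}(1+|Z^n_s|^2)ds\le C\big(\varpi_1(\delta)+\delta+\beta_n^2+e^{-n\delta}\big).$$
For $a_*$ small, the term $C\beta_n^2$ is absorbed. Hence $\beta_n\to0$.

3. *Convergence.* The $n$-th solution is a $\beta_n$-process. By (2.4), $u^n$ converges uniformly to a $\bar{\mathcal D}$-valued $u$, and $Z^n$ converges in $L^2(dt\otimes\mathbb P)$, along every $X^{t,x}$. The equation then shows that $K^n\to K$ uniformly in probability.

The variations $V^n=\int\nabla b(Y^n)\cdot dK^n$ are bounded in $L^2$. Approximating $\nabla b(Y)$ uniformly by step processes, we see that they converge uniformly in probability to the nondecreasing process $V=\int\nabla b(Y)\cdot dK$. The same approximation gives $K=\int\nabla b(Y)dV$ and $\int|b(Y)|dV=0$. Thus the limit solves (1.1).

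Finally, (2.5) yields $\mathbb E_t[\int_t^{t'}|Z|^2+\mathrm{Var}_{[t,t']}(K)]\le C(\varpi_1(t'-t)+t'-t)$ for small $t'-t$. Together with Step 2, this gives uniform continuity of $u$ in time. For Lipschitz data the bound is $O(t'-t)$, so $Z$ is bounded. $\square$

### 2.4. Uniqueness among continuous solutions

**Lemma 2.3.** Let $Y=u(\cdot,X^{t,x})$ be the first component of a solution, with $u$ uniformly continuous. Then $\mathbb E_s\mathrm{Var}_{[s,s']}(K)\le\kappa_*/2$ whenever $s'-s$ is small enough. Two such solutions with the same data coincide.

**Proof.** For stopping times $\tau\in[s,s']$, we have $\mathbb E_\tau\sup_{[\tau,s']}|Y-Y_\tau|\le\theta$, where $\theta\to0$ as $s'-s\to0$. Let $\tau_0=s$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $|Y-Y_{\tau_j}|=r_0$, capped at $s'$. Then $\mathbb P(\tau_{j+1}<s'\mid\mathcal F_{\tau_j})\le\theta/r_0\le1/2$. Summing the last estimate of Lemma 2.1 gives the bound $C(\theta+s'-s)$. Uniqueness follows from Proposition 2.1, applied on successive short intervals. $\square$

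Every continuous solution is therefore obtained by finitely many applications of Proposition 2.2. In particular, continuous solutions on adjacent intervals can be concatenated.

**Corollary 2.1.** Let $F=0$, let $P$ be a compact metric space, and let $p\mapsto g_p$ be continuous in the supremum norm. Suppose each $g_p$ has a continuous solution $u_p$ on $[t_0,t_1]$. Then $p\mapsto u_p$ is continuous in the supremum norm. If $\pi:\mathcal X\to P$ is a uniformly continuous function of $x_{\cdot\wedge t_0}$, then $u_{\pi(x)}(t,x)$ is the continuous solution with terminal value $g_{\pi(x)}(x)$.

**Proof.** Fix $p$. Choose a partition such that $[u_p(s',\cdot)]_{s,s'}\le a_*/4$ on each of its intervals $[s,s']$. For $p'$ near $p$, apply Proposition 2.2, Lemma 2.3 and (2.4) backwards along the partition. This proves the first claim. The second follows because $\pi(X^{t,x})=\pi(x)$ for $t\ge t_0$. $\square$

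## 3. Well-posedness for continuous data

**Theorem 3.1.** The following statements are equivalent.

(i) The domain has the separation property (Assumption 1.2).

(ii) For all data satisfying Assumption 1.1, equation (1.1) has a continuous solution on $[0,T]$. Moreover, every sequence of $\varepsilon_k$-solutions with $\varepsilon_k\to0$ converges to it:
$$\mathbb E\Big[\sup_t|Y^k_t-Y_t|^2+\int_0^T|Z^k_t-Z_t|^2dt\Big]\to0.$$
In particular, it is the only solution of (1.1).

(iii) For $f=0$ and every constant $\xi=y\in\bar{\mathcal D}$, every sequence of $\varepsilon_k$-solutions with $\varepsilon_k\to0$ satisfies $Y^k_0\to y$.

If these statements hold and the data are Lipschitz, then $Z$ is bounded.

**Proof.** Clearly (ii) implies (iii). In Steps 1 and 2 we assume (i) and fix a strict Lyapunov function $h$, on which constants may depend.

1. *Existence.* Let $t_*$ be the infimum of the times $t$ such that a continuous solution exists on $[t,T]$. Then $t_*<T$, and these solutions define a function $u$ on $(t_*,T]\times\mathcal X$. It suffices to show that the functions $u(t,\cdot)$, $t>t_*$, have a common modulus of continuity. Proposition 2.2 then extends $u$ from any $t>t_*$ by a time step independent of $t$. This gives a solution on $[0,T]$, with $Z$ bounded for Lipschitz data.

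Fix $\eta>0$ and a small $\theta>0$. For a center $(t,x)$ and radii $r_1>r_2>\cdots$, set $s_j=t_*+r_j^3$ and
$$\mathcal N_j=\{(s,x'):\ t_*<s\le s_j,\ \|x'_{\cdot\wedge s}-x_{\cdot\wedge t}\|\le r_j\}.$$
We choose the radii independently of the center, with $r_1^3\le\theta$, $s_1\le T$ and $r_{j+1}\le r_j/2$, so that for all $a,a'\in\mathcal N_{j+1}$,
$$\mathbb P\big((s_j,X^a)\notin\mathcal N_j\big)\le\theta,\qquad\mathbb E|u(s_j,X^a)-u(s_j,X^{a'})|\le\theta.\tag{3.1}$$
By (1.2), the probability is at most $Cr_j$, so the first condition holds for small $r_1$. The second holds for small $r_{j+1}$, because $s_j>t_*$ and so $u(s_j,\cdot)$ is uniformly continuous.

The numbers $m_j=\sup_{\mathcal N_j}h(u)$ are nonincreasing and bounded. Hence $m_j-m_{j+1}\le\theta$ for some $j\le J$, where $J$ depends only on $h$ and $\theta$. Choose $a\in\mathcal N_{j+1}$ with $h(u(a))\ge m_{j+1}-\theta$, and put $y=u(a)$. By (3.1),
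$$\mathbb Eh(u(s_j,X^a))-h(y)\le C\theta.$$
By (2.1), the solution starting at $a$ satisfies $\mathbb E[\int|Z|^2+\mathrm{Var}(K)]\le C\theta$ up to time $s_j$. Therefore $\mathbb E|u(s_j,X^a)-y|\le C\sqrt\theta$. The second part of (3.1) transfers this bound to every $a'\in\mathcal N_{j+1}$. Now (2.2) gives
$$|u(a')-y|\le\eta+CC_\eta\sqrt\theta\le2\eta,$$
once $\theta$ is small enough. Thus $u$ oscillates by at most $4\eta$ on $\mathcal N_{J+1}$, whatever the center. On $[s_{J+1},T]$, the function $u$ is already uniformly continuous. This proves the claim.

2. *Convergence.* Let $(Y,Z,K)$ be the continuous solution, and fix a small $\eta$. Partition $[0,T]$ so finely that, on each interval $[t,t']$ and for $s\in[t,t']$,
$$(1+C_\eta)\,\mathbb E_s\Big[\sup_{[s,t']}|Y-Y_s|+t'-t\Big]\le\eta,\qquad\mathbb E_s\mathrm{Var}_{[s,t']}(K)\le\kappa_*/2.$$
Arguing backwards, assume $\mathbb E|Y^k_{t'}-Y_{t'}|\to0$. Define
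$$N^k_s=\mathbb E_s\Big[|Y^k_{t'}-Y_{t'}|+\int_t^{t'}|e^k|^2\Big],\qquad\tau_k=\inf\{s\ge t:(1+C_\eta)N^k_s\ge\eta\}\wedge t'.$$
Doob's inequality gives $\mathbb P(\tau_k<t')\to0$. Apply (2.2) to $Y^k$ with $y=Y_s$. On $\{\tau_k>t\}$, we obtain $|Y^k-Y|\le3\eta$ on $[t,\tau_k]$. Also $\int_t^{\tau_k}|e^k|^2\le\eta$. Hence (2.1) gives
$$\mathbb E_s\mathrm{Var}_{[s\wedge\tau_k,\tau_k]}(K^k)\le C\eta\le\kappa_*/2,$$
where $C$ does not depend on $\eta$.

Proposition 2.1 thus applies up to $\tau_k$, starting from any time in $[t,t']$. The random variable inside the expectation in (2.4) is bounded and tends to zero in probability. By Doob's inequality, $\sup_{[t,t']}|Y^k-Y|\to0$ in probability, hence in $L^2$. Also $\mathbb E\int_t^{\tau_k}|Z^k-Z|^2\to0$. Finally, (2.1) bounds $\mathbb E\int_{\tau_k}^{t'}(|Z^k|^2+|Z|^2)$ by $C(\mathbb P(\tau_k<t')+\varepsilon_k)$. This proves (ii).

3. *(iii) implies (i).* Fix distinct $y,y'\in\bar{\mathcal D}$. For $a$ in the open set $\mathcal U=\{b<\varepsilon\}$, let $v_\varepsilon(a)$ be the infimum of $\mathbb E|Y_T-y|$ over all $\varepsilon$-processes with $f=e=0$ and $Y_0=a$. Then $v_\varepsilon$ is bounded and $v_\varepsilon(y)=0$. By (iii), $v_\varepsilon(y')>0$ for some $\varepsilon$, which we now fix.

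Brownian scaling lets us run any such process on $[T/2,T]$. We may precede it by either of two moves on $[0,T/2]$.

The first is a martingale that runs on a segment contained in $\mathcal U$ and ends at its endpoints. This shows that $v_\varepsilon$ is convex on such segments, hence continuous.

The second is a deterministic motion in a unit direction $\nu$, along a segment on which $|b|<\varepsilon$ and $|\nu-\nabla b|\le\varepsilon$. This shows that $v_\varepsilon$ is nondecreasing in the direction $\mathfrak n(a)$ on a ball of fixed radius around each $a\in\partial\mathcal D$.

Mollify $v_\varepsilon$ at a sufficiently small scale and cut it off away from $\bar{\mathcal D}$. The result is a Lyapunov function with $h(y')>h(y)$. $\square$

## 4. Blow-up in the presence of a geodesic loop

In this section $\partial\mathcal D$ is smooth and $X$ is the first coordinate of $W$. By scaling we take $T=1$.

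A *geodesic* is a locally shortest curve in $\bar{\mathcal D}$ with constant speed. It is a *loop* if its endpoints coincide; a corner at that point is allowed. We use two facts from [1]; see also [18].

- Geodesics are $C^{1,1}$, and $\gamma''=\kappa\,\mathfrak n(\gamma)$ a.e., with $0\le\kappa\le C|\gamma'|^2$.
- There is $r_1>0$ such that any $a,a'\in\bar{\mathcal D}$ with $|a-a'|\le r_1$ are joined by a unique shortest path $\gamma_{a,a'}:[0,1]\to\bar{\mathcal D}$. Its length satisfies $d(a,a')\le2|a-a'|$.

By compactness, $\gamma_{a,a'}$ depends continuously on $(a,a')$ in $C^1$. The first fact also bounds the length of nonconstant geodesic loops from below.

**Theorem 4.1.** Suppose $\mathcal D$ is simply connected and $\bar{\mathcal D}$ contains a nonconstant geodesic loop. Then there are a Lipschitz $g$ and a bounded uniformly continuous $F=F(t,x)$ with the following properties.

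(a) Equation (1.1) has a continuous solution on $[t,T]$ for every $t>0$. No solution on $[0,T]$ has the form $Y_t=u(t,X)$ with $u$ uniformly continuous.

(b) There is a nonconstant geodesic loop $\gamma$ such that, for every point $\gamma(p)$, some uniformly continuous generators $F^k$ converge uniformly to $F$, and the data $(g,F^k)$ have continuous solutions with $Y^k_0\to\gamma(p)$.

The main step is Proposition 4.1. It gives terminal values that are uniformly close to each other, while their solutions start at all points of a loop. These terminal values themselves lie near the same loop, so the construction can be repeated on shorter and shorter intervals.

### 4.1. Preliminary estimates

Until Section 4.4 we take $F=0$ and $\Lambda=0$. We write $\mathcal E(g)$ for the value of the continuous solution at the left end of the interval under consideration.

For a geodesic $\gamma$ on $[0,1]$ and an event $A$, Itô's formula shows that $\gamma(\mathbb E_t\mathbf 1_A)$ is a solution. Its reflection satisfies $\mathbb E_s\mathrm{Var}_{[s,T]}(K)\le C|\gamma'|^2$. We decrease $r_1$ so that Proposition 2.1 applies when $\gamma=\gamma_{a,a'}$. If $[g],[g']\le a_*$, then, with the past held fixed,
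$$
|\mathcal E(g)-\gamma_{a,a'}(\mathbb P(A))|\le C\|g-a\mathbf 1_{A^c}-a'\mathbf 1_A\|_{L^4},\qquad|\mathcal E(g)-\mathcal E(g')|\le C\|g-g'\|_\infty.\tag{4.1}
$$
We often use the first inequality with $a=a'$. To check $[g]\le a_*$, it is enough to find an adapted process $H$ with $\mathbb E_t|g-H_t|^2\le a_*$ for all $t$ and all starting points.

**Lemma 4.1.** Let $\chi$ be a uniformly continuous $[0,1]$-valued function of $x_{\cdot\wedge t_1}$, with $\mathbb E\chi(X^{t_0,x})\le e^{-2L}$ for all $x$. For $t\in[t_0,t_1]$, put
$$M_t(x)=\mathbb E\chi(X^{t,x}),\qquad\rho_t=\Big(1+L^{-1}\log\max_{t_0\le s\le t}M_s\Big)^+.$$
Then $\rho$ is nondecreasing, $[0,1]$-valued and uniformly continuous in $x$. Moreover, $\rho_{t_0}=0$, $\rho_{t_1}=1$ on $\{\chi=1\}$, and
$$\mathbb P(\rho_{t_1}>0\mid\mathcal F_{t_0})\le e^{-L},\qquad\mathbb E_t[\rho_{t_1}-\rho_t]\le1/L.$$

**Proof.** The process $\rho$ is a Lipschitz function of the running maximum of the martingale $M$. Doob's inequality gives the first bound. It also gives $\mathbb P(\rho_{t_1}-\rho_t>r\mid\mathcal F_t)\le e^{-Lr}$, which we integrate in $r$. $\square$

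### 4.2. A loop that can be collapsed

Let $y$ be the base point of the given loop. Fix $\ell>0$, sufficiently small in terms of $\mathcal D$. For $n\geq3$, let $\mathcal P_\ell$ be the compact set of polygons $\mathbf a=(a_0,\dots,a_n)$ in $\bar{\mathcal D}$ with $a_0=a_n=y$ and $d(a_i,a_{i+1})\le\ell$. Write $\hat{\mathbf a}:[0,n]\to\bar{\mathcal D}$ for the piecewise geodesic interpolation.

For $0<i<n$, let $B_i$ replace $a_i$ by the midpoint of the shortest path between its neighbors. The maps $B_i$ are continuous and preserve $\mathcal P_\ell$ and $\mathcal P_{2\ell}$. Let $i_1,i_2,\dots$ run cyclically through $1,\dots,n-1$, and set $B^{(k)}=B_{i_k}\circ\cdots\circ B_{i_1}$.

**Lemma 4.2.** For some $n$, there is a nonconstant $\mathbf a^*\in\mathcal P_\ell$, fixed by all $B_i$, which is a limit of polygons $\mathbf a\in\mathcal P_\ell$ such that $B^{(k)}\mathbf a$ converges to the constant polygon.

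**Proof.** Sample a null-homotopy of the given loop at $n+1$ equally spaced parameters. For large $n$, this gives a path in $\mathcal P_\ell$ from a nonconstant common fixed point of the $B_i$ to the constant polygon.

Each $B_i$ strictly decreases the energy $\sum_jd(a_j,a_{j+1})^2$ unless it fixes the polygon. Hence every limit point of an orbit of $B=B^{(n-1)}$ is a common fixed point, and so defines a geodesic loop. Nonconstant fixed points have energy bounded below. Therefore the set $\mathcal A$ of polygons attracted to the constant polygon is open, and $B^{-1}\mathcal A=\mathcal A$.

The path above shows that $\bar{\mathcal A}\setminus\mathcal A$ is nonempty. This set is compact and $B$ maps it into itself. Take for $\mathbf a^*$ a limit point of an orbit in it. $\square$

We regard the geodesic loop $\gamma=\hat{\mathbf a}^*$ as a map on $\mathbb T=\mathbb R/n\mathbb Z$.

### 4.3. Amplification

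**Proposition 4.1.** For every $\eta>0$, there are a surjective Lipschitz map $R:\mathcal X\to\mathbb T$ and $\bar{\mathcal D}$-valued functionals $g_p$, $p\in\mathbb T$, with the following properties. They depend only on the increments of $x$, and $g_p(x)$ is uniformly continuous in $(p,x)$. Each $g_p$ has a continuous solution on $[0,1]$, and
$$\|g_p-\gamma(R)\|_\infty\le\eta,\qquad|\mathcal E(g_p)-\gamma(p)|\le\eta.$$

**Proof.** We assume $\eta\le\ell$ and prove the bounds with $C\eta$. By Lemma 4.2, there is a continuous path $\mathbf a^\lambda\in\mathcal P_{2\ell}$, $\lambda\in[0,1]$, such that
$$\mathbf a^1=\mathbf a^*,\qquad\|\hat{\mathbf a}^\lambda-\gamma\|_\infty\le\eta,\qquad B^{(k)}\mathbf a^0\to(y,\dots,y).$$
Every time interval supplies independent uniform variables $U,U'$, obtained by applying the Gaussian distribution function to the normalized increments over its two halves. These are Lipschitz functions of the path.

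1. *Curve shortening as a BSDE.* Let $\theta(s)=0\vee s\wedge1$ and $0<w\le1/4$. For $r=j+\alpha\in[0,n]$, with $j$ an integer and $0\le\alpha<1$, define
$$r'=j+\theta\Big(\frac{3\alpha-1-U}w\Big),\qquad J_i(r)=r'+(1-|r'-i|)^+\Big(2\theta\Big(\frac{U'-1/2}w\Big)-1\Big).$$
The map $J_i$ is Lipschitz in $(r,U,U')$, takes values in $[0,n]$ and moves $r$ by at most $2$. Its value is an integer with probability at least $1-2w$. It fixes the integers other than $i$, and sends $i$ to each of $i\pm1$ with probability at least $1/2-w$. It sends every point within $1/4$ of $0$ or $n$ to that endpoint.

Let $S_k=J_{i_1}\circ\cdots\circ J_{i_k}$. The factors use consecutive time intervals, with $J_{i_k}$ acting first. From any $r$, the walk reaches $\{0,n\}$ within $n(n-1)$ steps with probability bounded below independently of $w$: it suffices that the first rounding gives an integer and that all steps go left. Hence
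$$\sup_{r,w}\mathbb P(S_k(r)\notin\{0,n\})\to0\quad\text{as }k\to\infty.\tag{4.2}$$

Define $G_0(r,\lambda)=\hat{\mathbf a}^\lambda(r)$ and $G_k(r,\lambda)=\mathcal E\big(G_{k-1}(J_{i_k}(r),\lambda)\big)$. We claim that, for each fixed $k$ and small $w$, the function $G_k$ is well defined and continuous, and that for integers $j$,
$$|G_k(r,\lambda)-(B^{(k)}\mathbf a^\lambda)_j|\le C_1\ell\qquad\text{if }|r-j|\le1,\tag{4.3}$$
$$G_k(j,\lambda)\to(B^{(k)}\mathbf a^\lambda)_j\qquad\text{as }w\to0,\text{ uniformly in }\lambda.\tag{4.4}$$
Here $C_1$ depends only on $\mathcal D$.

Assume this for $k-1$. By (4.3), the range of $G_{k-1}(J_{i_k}(r),\lambda)$ has diameter at most $C(1+C_1)\ell$. Proposition 2.2 therefore applies, by the choice of $\ell$. With probability at least $1-2w$, this variable is a value of $G_{k-1}$ at an integer within $3$ of $j$. Thus (4.1) and (4.4) give both claims for $k$, with a constant $C_1$ that does not grow with $k$. The same argument gives
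$$\limsup_{w\to0}\ \sup_r|G_k(r,0)-y|\le C\max_j|(B^{(k-1)}\mathbf a^0)_j-y|.\tag{4.5}$$
By construction, $\hat{\mathbf a}^\lambda(S_k(r))$ has a continuous solution starting at $G_k(r,\lambda)$.

2. *Superposition of the walks.* Split $[0,1]$ into consecutive intervals $I_0,\dots,I_n$. Let $N,N'\ge n(n-1)$ be multiples of $n-1$. Run a copy $S^j$ of $S_N$ on $I_j$ for $0<j<n$, and a copy $S'$ of $S_{N'}$ on $I_n$.

Given $L\ge n^3$, use (4.2) to choose $N$ so that $\mathbb P(S_N(r)\notin\{0,n\})\le e^{-2L}$ for all $r$ and $w$. Starting from $s_1=1$, define
$$R_j=S^j(js_j),\qquad\chi_j=1\wedge4\,\mathrm{dist}(R_j,\{0,n\}),\qquad s_{j+1}=s_j(1-\rho^j),$$
where $\rho^j$ is the final value of the process that Lemma 4.1 associates with $\chi_j$ on $I_j$.

If $\chi_j=1$, then $R_{j'}=0$ for all $j'>j$. Hence $\chi_j=1$ for at most one $j$, and $S'(R_j)\in\{0,n\}$ for all other $j$. Set
$$R=\sum_jS'(R_j)\pmod n.$$
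The sum is a Lipschitz real function on the connected space $\mathcal X$. It vanishes if all walks round to integers and step left. It is at least $n$ if the first walk always steps right. So $R$ is surjective.

Let $e_1,\dots,e_{n-1}$ be the standard basis of $\mathbb R^{n-1}$, put $e_0=e_n=0$, and let $Q=\bigcup_i[0,1]e_i$. For $q\in Q$, define
$$g^q=y+\sum_j\big(\hat{\mathbf a}^{q_j}(S'(R_j))-y\big).$$
At most one term of the sum is nonzero. So $g^q$ takes values in $\bar{\mathcal D}$, and $\|g^q-\gamma(R)\|_\infty\le\eta$.

Fix $q=\lambda e_i$ with $0<i<n$, and let $\eta'=\sup_r|G_{N'}(r,0)-y|$. We solve backwards, assuming $C^{N+2}\eta'\le\eta$.

- On $I_n$, at most one walk is active for each past. By Step 1, the solution starts at $y+\sum_j(G_{N'}(R_j,q_j)-y)$. This is within $\eta'$ of $G_{N'}(R_i,\lambda)$.
- On $I_{i+1}\cup\dots\cup I_{n-1}$, the variable $R_i$ is known. Proposition 2.2 applies, and the error grows to at most $C\eta'$.
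- On $I_i$, apply Proposition 2.2 and (4.1) $N$ times. The solution starts within $C^{N+1}\eta'$ of $G_{N+N'}(is_i,\lambda)$.
- On $I_1\cup\dots\cup I_{i-1}$, let $s(t)$ be the adapted process obtained by using the current values of the $\rho^j$ in $s_i=\prod_{j<i}(1-\rho^j)$. Lemma 4.1 gives $\mathbb E_t[s(t)-s_i]\le n/L$. By (4.3), the terminal value is within $C\ell(1+n|s(t)-s_i|)$ of $G_{N+N'}(is(t),\lambda)$. Its conditional variance is thus at most $C\ell^2(1+n^3/L)\le a_*$, and Proposition 2.2 applies once more.

Write $A(q)=\mathcal E(g^q)$ for the resulting value at the start of $I_1$. Since $s_i=1$ with probability at least $1-ne^{-L}$, (4.1) gives
$$|A(\lambda e_i)-G_{N+N'}(i,\lambda)|\le C^{N+2}\eta'+C(ne^{-L})^{1/4}.$$
We choose $L$, then $N$, then $N'$ and finally $w$, using (4.4) and (4.5). In this way we obtain
$$|A(\lambda e_i)-(B^{(N+N')}\mathbf a^\lambda)_i|\le2\eta,\qquad0\le i\le n,\quad0\le\lambda\le1.\tag{4.6}$$
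The cases $i=0,n$ hold because $B^{(N+N')}\mathbf a^0$ is close to the constant polygon. By Corollary 2.1, $A$ is continuous on $Q$.

3. *Interpolation between vertices.* Let $U$ be a uniform variable supplied by $I_0$. For $p\in\mathbb T$ and a large $L'$, put
$$\iota=\lfloor p+U\rfloor\bmod n,\qquad\chi=\big(1-e^{2L'}\mathrm{dist}(p+U,\mathbb Z)\big)^+.$$
Then $\mathbb E\chi=e^{-2L'}$. Let $\rho_t$ be the process of Lemma 4.1 on $I_0$, with final value $\rho$. Define
$$q(p)=(1-\rho)e_\iota,\qquad g_p=g^{q(p)}.$$
Where $\iota$ jumps, we have $\chi=1$ and $q(p)=0$. Moreover, $1-\rho\le-(\log\chi)/L'$. Hence $q(p)$ and $g_p$ are uniformly continuous in $(p,x)$. By Corollary 2.1, it remains to solve on $I_0$ with terminal value $A(q(p))$.

Let $j=\lfloor p\rfloor$, so that $\iota$ is $j$ or $j+1$ modulo $n$. Since $B^{(N+N')}\mathbf a^\lambda\in\mathcal P_{2\ell}$, (4.6) gives
$$|A(q(p))-A((1-\rho)e_j)|\le6\ell.$$
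By Lemma 4.1 and the uniform continuity of $A$, for large $L'$ we have
$$\mathbb E_t|A((1-\rho)e_j)-A((1-\rho_t)e_j)|^2\le\ell^2.$$
Thus Proposition 2.2 applies. With probability at least $1-e^{-L'}$, we have $A(q(p))=A(e_\iota)$, which is within $2\eta$ of $a^*_\iota$. The larger index is chosen with probability $p-j$. For large $L'$, (4.1) therefore gives $|\mathcal E(g_p)-\gamma(p)|\le C\eta$. $\square$

### 4.4. Proof of Theorem 4.1

Let $t_k=2^{-k}$ and $\eta_k=4^{-k}\eta_0$ for $k\ge0$, with $\eta_0$ small. Apply Proposition 4.1 with $\eta=\eta_k$. By Brownian scaling, transfer the result to $[t_{k+1},t_{k+1}+\delta_k]$, where $\delta_k\le t_{k+2}$ is chosen below. Denote the resulting objects by $R^k$, $g^k_p$ and $A_k(p)=\mathcal E(g^k_p)$. Put $A_{-1}=\gamma$ and $g=\gamma(R^0)$. This $g$ is Lipschitz.

On $[t_{k+1},t_{k+1}+\delta_k]$, set $F=0$ and let $u$ be the continuous solution with terminal value $g^k_{R^{k+1}}$. It exists by Corollary 2.1, and it starts at $A_k(R^{k+1})$.

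At time $t_{k+1}+\delta_k$, the points
$$a=g^k_{R^{k+1}},\qquad a'=A_{k-1}(R^k)$$
are known. Both are within $4\eta_k$ of $\gamma(R^k)$. On the remaining interval $[t_{k+1}+\delta_k,t_k]$, set
$$u(t,\cdot)=\gamma_{a,a'}(\varphi_k(t)),\qquad F=-\partial_tu,\qquad Z=0,\qquad dK=0.$$
Here $\varphi_k$ increases smoothly from $0$ to $1$, and its derivative vanishes at both ends and is at most $2/t_{k+2}$.

On $[t_{k+1},t_k]$, the generator is uniformly continuous and $|F|\le C2^{-k}$. With $F(0,\cdot)=0$, it is uniformly continuous on $[0,1]\times\mathcal X$. The pieces of $u$ fit together into a continuous solution on every $[t,1]$, $t>0$, and
$$|u(t_k,x)-\gamma(R^k(x))|\le4\eta_k.\tag{4.7}$$

Choose $p_1,p_2$ with $\gamma(p_1)\ne\gamma(p_2)$. By surjectivity, there are paths $x^{k,i}$ with $R^k(x^{k,i})=p_i$ that vanish up to $t_{k+1}$ and are constant after $t_{k+1}+\delta_k$. Their norms are proportional to $\sqrt{\delta_k}$. We choose $\delta_k$ so that $\|x^{k,i}\|\to0$. Then $(t_k,x^{k,i})\to(0,0)$, while $u(t_k,x^{k,i})\to\gamma(p_i)$ by (4.7).

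Suppose $u'(\cdot,X)$ were a solution on $[0,1]$ with $u'$ uniformly continuous. By Lemma 2.3 and the full support of Wiener measure, $u'=u$ at all positive times on paths starting at zero. This contradicts the continuity of $u'$ at $(0,0)$ and proves (a).

For (b), set $F^k=0$ on $[0,t_{k+1}]$. On $[t_{k+1},t_k]$, repeat the construction with the constant $p$ in place of $R^{k+1}$. Keep $F^k=F$ after $t_k$. Then $\|F^k-F\|_\infty\le C2^{-k}$. The corresponding solution is continuous on $[0,1]$ and starts at $A_k(p)$, which tends to $\gamma(p)$. $\square$

## 5. Connection to $\Gamma$-martingales and examples

Following [2], a *$\Gamma$-martingale* is a $\bar{\mathcal D}$-valued process $Y=Y_0+M+K$ on some stochastic basis, where $M$ is a continuous local martingale and $K$ is a continuous finite-variation process satisfying the second line of (1.1). In weakly star-shaped domains, the criterion reduces to a Liouville property of the kind studied by Kendall [16, 17].

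**Proposition 5.1.** Suppose $\mathcal D$ has a strict Lyapunov function. Then the separation property holds if and only if every $\Gamma$-martingale with a deterministic terminal value is constant.

**Proof.** Suppose $Y_T=y$. For each Lyapunov function, $h(Y)$ is a bounded submartingale, so $h(Y_t)\le h(y)$. Under separation, countably many such functions suffice to conclude that $Y_t=y$.

Conversely, suppose separation fails for $(y,y')$. Step 3 of the proof of Theorem 3.1 gives $1/k$-processes $Y^k=y'+M^k+K^k$ with $\mathbb E|Y^k_T-y|\to0$. Let
$$A^k_t=t+\mathrm{tr}\langle M^k\rangle_t+\mathrm{Var}_t(K^k).$$
By (2.1) and the energy inequalities, $A^k_T$ is bounded in $L^2$. Use $A^k$ as the new clock, keeping the processes constant after $A^k_T$. Their brackets and variations become $1$-Lipschitz, so the laws of $(M^k,K^k,\mathrm{Var}(K^k),A^k_T)$ are tight.

In a limit $(M,K,V,\zeta)$, the process $M$ is a square-integrable martingale in the filtration of $(M,K,V)$. The process $Y=y'+M+K$ stays in $\bar{\mathcal D}$ and equals $y$ after the finite time $\zeta$. Uniform convergence gives $K=\int\nabla b(Y)dV$ and $\int|b(Y)|dV=0$. A deterministic time change from $[0,\infty]$ to $[0,T]$ yields a $\Gamma$-martingale from $y'$ to $y$. $\square$

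Both regimes occur for a convex body with a bump on its floor. Write $a=(\hat a,a_3)\in\mathbb R^2\times\mathbb R$, and let $\phi\ge0$ be smooth and supported in $\{|\hat a|<1\}$. Let $\mathcal C\subset\{a_3>0\}$ be a smooth bounded convex domain containing the cylinder $\{|\hat a|<2,\ 0<a_3<H\}$, where $H>\sup(\phi+|\hat a\cdot\nabla\phi|)$. Set
$$\mathcal D=\{a\in\mathcal C:\ a_3>\phi(\hat a)\}.$$
This domain is strictly star-shaped with respect to $(0,H')$ for $H'$ slightly below $H$. It therefore satisfies the assumptions of [4].

**Proposition 5.2.**

(a) If $L=\sup|\nabla\phi|<1$, then $\mathcal D$ has the separation property, whatever the curvature of the bump.

(b) Suppose $\phi(\hat a)=L(3/4-|\hat a|)$ for $r\le|\hat a|\le1/2$, where $L>\sqrt3$ and $r<\frac14\cos(\pi/\sqrt{1+L^2})$. Then $\bar{\mathcal D}$ contains a nonconstant geodesic loop.

**Proof.** (a) Fix distinct $y,y'$. Put $\delta=|y'-y|/2$ and $w=a-y$, and consider the convex function
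$$h(a)=|w|^2-\delta w_3+A\,(m^+)^3,\qquad m=\sqrt{|\hat w|^2+\delta'^2}-w_3.$$
On the graph of $\phi$ we have $w_3\le L|\hat w|$, so $m\ge c|w|$. The outward normal there is a positive multiple of $(\nabla\phi,-1)$, and
$$\nabla h\cdot(\nabla\phi,-1)\ge-C|w|+\delta+3A(1-L)c^2|w|^2.$$
For large $A$ this is nonnegative. We then take $\delta'>0$ so small that $h(y')>h(y)$.

To treat the rest of the boundary, let $q$ be the gauge of $\mathcal C$ about an interior point, and add $\varepsilon\big((1+(q-1)/\varepsilon^2)^+\big)^3$ to $h$. This convex term is at most $\varepsilon$ on $\bar{\mathcal C}$, and its normal derivative on $\partial\mathcal C$ is at least $c/\varepsilon$. On the bump, it vanishes except near the floor, where its gradient points vertically down. For small $\varepsilon$, the sum is the required Lyapunov function.

(b) The conical part of the graph unrolls to a sector of angle $\Theta=2\pi/\sqrt{1+L^2}<\pi$. Join the two copies of a point with $|\hat a|=1/4$ by a straight segment. It stays in $|\hat a|\ge\frac14\cos(\Theta/2)>r$, so it is a geodesic loop of the cone. The solid cone is convex, and projection onto it does not increase length. Hence the loop is locally shortest in $\bar{\mathcal D}$. $\square$

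In case (b), Theorem 4.1 applies, although [4] provides regular solutions for all Hölder Markovian data in the same domain. Also, $\gamma(\mathbb E_t\mathbf 1_A)$ is a nonconstant solution with a constant terminal value. So the restriction on the uniqueness class in [4] cannot be dropped.

In case (a), continuity of the data is essential. Take a rotationally symmetric conical bump of slope $0<L<1$, with its tip rounded at a very small scale, and two opposite points on it. Going around the cone is strictly shorter than going over the tip. A shortest path and its mirror image thus give two solutions for a two-valued terminal condition. Theorem 3.1 nevertheless gives well-posedness for all continuous data.

**Remark 5.1.** Theorem 4.1 requires a geodesic loop, and its generator is only shown to be uniformly continuous. We do not know whether blow-up occurs in every simply connected domain without the separation property, or whether it can occur for Lipschitz data.
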